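\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{notation}[thm]{Notation}

\title{The Strong Nine Dragon Tree Conjecture is True for $k=1$,\\ and up to $k-1$ Edges for Every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional arboricity $\gamma(G)$ of a graph $G$ is the largest value of $e(H)/(v(H)-1)$ among its subgraphs $H$ with at least two vertices. The Strong Nine Dragon Tree Conjecture predicts that a graph with $\gamma(G)\le k+\frac{d}{d+k+1}$ is the union of $k+1$ forests, one of which has no component with more than $d$ edges. This is known for $d\le 2(k+1)$. For larger $d$, the best available bound on the size of the components has been quadratic in $d$.

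We prove the bound $d+k-1$ for all $k$ and $d$. In particular, the conjecture holds for $k=1$ and every $d$. The same bound holds for $(k,d)$-sparse graphs that decompose into $k+1$ forests, which settles the case $k=1$ of a stronger conjecture of Mies and Moore. Both results follow from a sharp vertex-weighted refinement of Nash-Williams' Theorem.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and loopless, and parallel edges are allowed. Subgraphs have at least one vertex. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. A \textit{decomposition} of $G$ is a partition of its edge set into subgraphs. Decompositions into forests are governed by the \textit{fractional arboricity}
\[
\gamma(G)=\max_{H\subseteq G,\ v(H)\ge 2}\frac{e(H)}{v(H)-1}.
\]

\begin{thm}[Nash-Williams' Theorem \cite{nash}]\label{thm:nash}
A graph $G$ decomposes into $k$ forests if and only if $e(H)\le k(v(H)-1)$ for every subgraph $H$ of $G$.
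\end{thm}

If $\gamma(G)$ lies strictly between $k$ and $k+1$, then $k+1$ forests are needed, but there is room to spare. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{morz} made two conjectures about how this room can be used to restrict the last forest. The first concerns its degrees. It was proved by Jiang and Yang, following partial results in \cite{ckkwz,kkwwz,morz,yang}.

\begin{thm}[Nine Dragon Tree Theorem \cite{jy}]
For positive integers $k$ and $d$, every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k$ forests and a forest of maximum degree at most $d$.
\end{thm}

The bound on $\gamma(G)$ cannot be raised \cite{morz}. The second conjecture asks for much more under the same hypothesis.

\begin{conj}[Strong Nine Dragon Tree Conjecture \cite{morz}]\label{conj:sndt}
For positive integers $k$ and $d$, every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k$ forests and a forest whose components have at most $d$ edges each.
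\end{conj}

Yang \cite{yang} proved the case $d=1$, and Kim, Kostochka, West, Wu and Zhu \cite{kkwwz} proved the case $(k,d)=(1,2)$. Grout and Moore \cite{gm} proved the analogous statement for pseudoforests. The strongest results for forests are due to Mies and Moore, who first treated $d\le k+1$ in \cite{mm1} and then doubled this range.

\begin{thm}[\cite{mm2}]\label{thm:mm2}
Conjecture \ref{conj:sndt} holds whenever $d\le 2(k+1)$.
\end{thm}

For each $k$, this covers finitely many values of $d$. For the remaining values they obtained a weaker bound.

\begin{thm}[\cite{mmapprox}]\label{thm:mmapprox}
Let $k$ and $d$ be positive integers and let $\ell=\lfloor\frac{d-1}{k+1}\rfloor$. Every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k$ forests and a forest whose components have at most
\[
d+\Big\lceil k\ell\Big(\frac{d}{k+1}-\frac{\ell+1}{2}\Big)\Big\rceil
\]
edges each.
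\end{thm}

For fixed $k$, the error term here is quadratic in $d$; for $k=1$ it is roughly $d^2/8$. According to \cite{mmapprox}, a similar result was announced by Yang, Zhang and Zhu, whose manuscript we have not seen. Our main result has an error term that does not depend on $d$ and vanishes for $k=1$.

\begin{thm}\label{thm:main}
Let $k$ and $d$ be positive integers. Every graph $G$ with $\gamma(G)\le k+\frac{d}{d+k+1}$ decomposes into $k$ forests and a forest whose components have at most $d+k-1$ edges each. In particular, the Strong Nine Dragon Tree Conjecture is true for $k=1$ and every $d$.
\end{thm}

If $d>2(k+1)$, then $\frac{d}{k+1}>\ell\ge2$, so the error term in Theorem \ref{thm:mmapprox} exceeds $k\ell(\ell-1)/2\ge k$. Hence Theorem \ref{thm:main} improves on Theorem \ref{thm:mmapprox} for every pair $(k,d)$ not covered by Theorem \ref{thm:mm2}.

The hypothesis of Theorem \ref{thm:main} can be weakened. We use the following terminology from \cite{ckkwz,kkwwz,mm2}.

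\begin{definition}
A graph $G$ is \textit{$(k,d)$-sparse} if all its subgraphs $H$ satisfy
\[
(k+1)(k+d)v(H)-(k+d+1)e(H)\ge k^2 .
\]
A graph $H$ is \textit{$(k+1)$-overfull} if $e(H)>(k+1)(v(H)-1)$.
\end{definition}

Mies and Moore \cite{mm2} conjectured that the conclusion of Conjecture \ref{conj:sndt} holds for all $(k,d)$-sparse graphs without a $(k+1)$-overfull subgraph, and they proved this for $d\le2(k+1)$. The next theorem confirms their conjecture for $k=1$.

\begin{thm}\label{thm:overfull}
Let $k$ and $d$ be positive integers. Every $(k,d)$-sparse graph without a $(k+1)$-overfull subgraph decomposes into $k$ forests and a forest whose components have at most $d+k-1$ edges each.
\end{thm}

If density is measured by the ratio $e(H)/v(H)$, as it is for pseudoforests, then we can determine the exact threshold for every $k$.

\begin{thm}\label{thm:mad}
Let $k\ge1$ and $m\ge0$ be integers, and let $G$ be a graph without a $(k+1)$-overfull subgraph. If
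\[
e(H)<(k+1)\,\frac{m+1}{m+2}\,v(H)
\]
for every subgraph $H$, then $G$ decomposes into $k$ forests and a forest whose components have at most $m$ edges each.
\end{thm}

Theorem \ref{thm:mad} is best possible for all $k$ and $m$. Take a path on $m+2$ vertices and replace each edge by $k+1$ parallel edges. Every subgraph $H$ satisfies $e(H)\le(k+1)(v(H)-1)\le(k+1)\frac{m+1}{m+2}v(H)$. Yet in any decomposition into $k+1$ forests, each forest is a spanning tree with $m+1$ edges.

All three theorems follow from one statement about vertex weights. For a function $w$ on $V(G)$ and a subgraph or vertex set $X$, we write $w(X)$ for the sum of $w$ over the vertices of $X$.

\begin{thm}\label{thm:weighted}
Let $k$ be a positive integer, let $G$ be a graph without a $(k+1)$-overfull subgraph, and let $w\colon V(G)\to\mathbb R_{>0}$. If
\begin{equation}\label{eq:hyp}
e(H)+w(H)\le(k+1)\,v(H)
\end{equation}
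for every subgraph $H$, then $G$ decomposes into $k$ forests and a forest in which every component $K$ has $w(K)\le k+1$.
\end{thm}

The example above, with all weights equal to $\frac{k+1}{m+2}$, shows that the bound $k+1$ cannot be lowered.

We do not prove Conjecture \ref{conj:sndt} in full: for $k\ge2$ and $d>2(k+1)$, a gap of $k-1$ edges remains. Our proof uses the term $k^2$ in the definition of $(k,d)$-sparseness only to make an inequality strict. Since Theorem \ref{thm:mad} is sharp, any argument that closes the gap has to use the size of the additive term as well.

We now outline the proof of Theorem \ref{thm:weighted}. The proofs in \cite{jy,mm1,mm2,mmapprox} start from a decomposition into $k$ blue spanning trees and a red forest, and improve it by local exchanges. We keep the two colours, but we start with all edges uncoloured and round a fractional orientation.

Step 1 sets up the bookkeeping. Each uncoloured edge divides a load of $1$ between its two ends, and each vertex starts with $k$ pebbles. The weight and the load of a red component may together exceed its number of pebbles by at most one. Colouring an edge blue costs a pebble. As a result, a vertex set that carries $k$ edge-disjoint blue spanning trees holds at most $k$ pebbles. We call the maximal such sets \textit{cells}, and we keep every red component inside a cell. This is what bounds the weight of a red component by $k+1$.

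Step 2 deals with an uncoloured edge inside a cell. Such an edge cannot simply be coloured blue, but its load pays for merging two red components. If both its ends already lie in the same red component, we first rearrange the edges of the cell. This is the only place where we need to exclude overfull subgraphs.

Step 3 shifts load around a cycle of red and uncoloured edges until some edge puts all of its load on one end. The red component at that end then has a pebble, which it spends to colour the edge blue. When Steps 2 and 3 no longer apply, the red and uncoloured edges form a forest. In Step 4 we finish the colouring of this forest, starting from its leaves.

The ingredients have well-known sources. The initial orientation comes from the fractional form of Hakimi's theorem \cite{hakimi}. Rounding a fractional assignment along its sparse support goes back to Lenstra, Shmoys and Tardos \cite{lst}. The pebble count is borrowed from pebble games for sparse graphs \cite{ls}, and the rearrangement in Step 2 is the usual augmentation for matroid partitioning \cite{edmonds}. In closely related work, Choi, Chu, Kim and Sieniawski \cite{ccks} use a weighted orientation whose split edges form a forest to decompose planar graphs of girth at least five into a forest and a subcubic forest; their argument depends on planarity. What we add is that red components pool their pebbles, while the cells limit how many they can collect.

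The paper follows the four steps. Section \ref{sec:def} defines partial decompositions and reduces all our theorems to one lemma. Section \ref{sec:exchange} handles the edges inside cells, Section \ref{sec:cycles} removes the cycles, and Section \ref{sec:finish} completes the colouring. The only result we use without proof is Theorem \ref{thm:nash}.

\section{Defining partial decompositions}\label{sec:def}

We fix $k$, $G$ and $w$ as in Theorem \ref{thm:weighted} and write $V=V(G)$. A set $A$ of edges is identified with the graph $(V,A)$, so isolated vertices count as components. For $X\subseteq V$, we let $A[X]$ be the subgraph of $(V,A)$ induced by $X$, and we let $e_A(X)$ be its number of edges. We begin with the structure of the blue edges.

\begin{definition}
A set $B\subseteq E(G)$ is \textit{independent} if $e_B(X)\le k(|X|-1)$ for every non-empty $X\subseteq V$. In this case, a non-empty set $X$ is \textit{tight} for $B$ if $e_B(X)=k(|X|-1)$. The inclusion-wise maximal tight sets are the \textit{cells} of $B$.
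\end{definition}

By Theorem \ref{thm:nash}, the independent sets are exactly the edge sets that decompose into $k$ forests.

\begin{lemma}\label{lem:cells}
Let $B$ be independent.
\begin{enumerate}[(a)]
\item The cells of $B$ partition $V$.
\item If $e\notin B$ has its ends in different cells, then $B+e$ is independent, and every cell of $B$ is contained in a cell of $B+e$.
\item If $Z$ is a cell, then $B[Z]$ consists of $k$ edge-disjoint spanning trees of $G[Z]$. Replacing them by any $k$ edge-disjoint spanning trees of $G[Z]$ gives an independent set $B'$ with the same cells as $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every single vertex is tight. If two tight sets $X$ and $Y$ intersect, then
\[
e_B(X\cup Y)\ge e_B(X)+e_B(Y)-e_B(X\cap Y)\ge k(|X\cup Y|-1),
\]
so $X\cup Y$ is tight. This proves (a).

In (b), no tight set contains both ends of $e$. Hence $B+e$ is independent, and every set that is tight for $B$ is tight for $B+e$.

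For (c), decompose $B$ into forests $T_1,\dots,T_k$. Since $Z$ is tight, each $T_i[Z]$ is a tree. Replacing it by another tree on $Z$ turns $T_i$ into another forest, so $B'$ is independent. Moreover, $e_{B'}(Y)=e_B(Y)$ whenever $Y$ is a union of cells of $B$. Thus every cell of $B$ is tight for $B'$. It follows that every cell of $B'$ is a union of cells of $B$, and is therefore tight for $B$. So the two partitions agree.
\end{proof}

The next definition records a partial colouring together with its pebbles.

\begin{definition}\label{def:frame}
A \textit{frame} is a tuple $(B,F,U,p)$, where $B$, $F$ and $U$ are pairwise disjoint subsets of $E(G)$, the set $B$ is independent, $F$ is a forest, and $p\colon V\to\mathbb Z_{\ge0}$, such that
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} the vertex set of each component of $F$ is contained in a cell of $B$, and
\item\label{F2} $e_B(Y)+p(Y)\le k|Y|$ for every union $Y$ of cells of $B$.
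\end{enumerate}
The edges of $B$, $F$ and $U$ are \textit{blue}, \textit{red} and \textit{uncoloured}, respectively. The components of $F$ are the \textit{red components}. We say that a vertex $v$ holds $p(v)$ \textit{pebbles}.
\end{definition}

\begin{definition}
A \textit{fractional orientation} $x$ of a set $U\subseteq E(G)$ assigns to each edge $e=uv\in U$ two non-negative real numbers $x(u,e)$ and $x(v,e)$ with sum $1$. The \textit{load} $x(v)$ of a vertex $v$ is the sum of $x(v,e)$ over the edges $e\in U$ incident to $v$.

Given a frame $(B,F,U,p)$, a fractional orientation $x$ of $U$ and a function $w'\colon V\to\mathbb R_{\ge0}$, a red component $K$ is \textit{$w'$-feasible} if
\[
w'(K)+x(K)\le 1+p(K).
\]
\end{definition}

Feasibility depends only on the vertex set of $K$. Whenever an edge leaves $U$, we restrict $x$ to the remaining uncoloured edges. The following two bounds will be used throughout.

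\begin{obs}\label{obs:pebbles}
Let $K$ be a $w'$-feasible red component of a frame.
\begin{enumerate}[(a)]
\item We have $w'(K)\le k+1$.
\item If $w'(K)>0$ and $x(K)\ge1$, then $p(K)\ge1$.
\end{enumerate}
\end{obs}

\begin{proof}
By \ref{F1}, $K$ lies in a cell $Z$. By \ref{F2}, we have $p(K)\le p(Z)\le k|Z|-e_B(Z)=k$, which gives (a). In (b), feasibility shows that the integer $p(K)$ is positive.
\end{proof}

There are two basic ways to colour an edge.

\begin{lemma}\label{lem:steps}
Let $(B,F,U,p)$ be a frame with a fractional orientation of $U$. Let $e=uv\in U$, where $u$ and $v$ lie in distinct red components $K$ and $L$, respectively.
\begin{enumerate}[(a)]
\item If $u$ and $v$ lie in the same cell, then colouring $e$ red gives a frame. If $K$ and $L$ were $w'$-feasible, then so is the new red component.
\item If $u$ and $v$ lie in different cells and $p(K)\ge1$, then colouring $e$ blue and removing one pebble from $K$ gives a frame.
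\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the new red component lies in a cell, and $B$ and $p$ do not change. The load of the new component is $x(K)+x(L)-1$. Adding the inequalities for $K$ and $L$ gives
\[
w'(K)+w'(L)+x(K)+x(L)-1\le 1+p(K)+p(L),
\]
as required.

In (b), Lemma \ref{lem:cells}(b) shows that $B+e$ is independent, that \ref{F1} is preserved, and that each union $Y$ of cells of $B+e$ is a union of cells of $B$. The number of blue edges in $Y$ grows only if $u,v\in Y$. In that case $V(K)\subseteq Y$ by \ref{F1}, so $Y$ also loses a pebble. Hence \ref{F2} is preserved.
\end{proof}

\begin{definition}
A \textit{partial decomposition} is a frame $(B,F,U,p)$ with $B\cup F\cup U=E(G)$, together with a fractional orientation of $U$ for which all red components are $w$-feasible.
\end{definition}

\begin{lemma}\label{lem:exists}
A partial decomposition exists.
\end{lemma}

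\begin{proof}
Take $B=F=\varnothing$ and $U=E(G)$, and put $k$ pebbles on each vertex. This is a frame. We need a fractional orientation $x$ of $E(G)$ with $w(v)+x(v)\le k+1$ for all $v$. By compactness, we may choose $x$ to minimize
\[
\sum_{v\in V}\max\{0,\ w(v)+x(v)-k-1\}.
\]
Suppose that $w(r)+x(r)>k+1$ for some vertex $r$. Allow an edge $e=ab$ to be traversed from $a$ to $b$ if $x(a,e)>0$, and let $X$ be the set of vertices that can be reached from $r$.

Assume first that some $s\in X$ has $w(s)+x(s)<k+1$. Take a path along which $s$ is reached from $r$, and on each of its edges move the same small amount from the earlier end to the later end. This lowers $x(r)$, raises $x(s)$ and changes no other load, which contradicts the choice of $x$.

Therefore $w(X)+x(X)>(k+1)|X|$. By the definition of $X$, the edges with exactly one end in $X$ contribute nothing to $x(X)$. Thus $x(X)=e(G[X])$, and $G[X]$ violates \eqref{eq:hyp}.
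\end{proof}

\begin{notation}
We fix a partial decomposition with as few uncoloured edges as possible. We denote its frame by $(B^*,F^*,U^*,p^*)$ and its fractional orientation by $x^*$.
\end{notation}

The remaining sections prove that this partial decomposition can be completed.

\begin{lemma}\label{lem:key}
There is a set $A\subseteq U^*$ such that $B^*\cup A$ is independent, $F^*\cup(U^*\setminus A)$ is a forest, and every component $K$ of this forest has $w(K)\le k+1$.
\end{lemma}

We first check that this is all we need.

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:overfull}, \ref{thm:mad} and \ref{thm:weighted}, assuming Lemma \ref{lem:key}]
By Theorem \ref{thm:nash}, the set $B^*\cup A$ decomposes into $k$ forests. This proves Theorem \ref{thm:weighted}.

Let $G$ be as in Theorem \ref{thm:mad}. Then $e(H)+\frac{k+1}{m+2}v(H)<(k+1)v(H)$ for each of its finitely many subgraphs $H$. So for some $\varepsilon>0$, the constant weight $w=\frac{k+1}{m+2}+\varepsilon$ satisfies \eqref{eq:hyp}. A tree of weight at most $k+1$ has fewer than $m+2$ vertices, and hence at most $m$ edges. Thus Theorem \ref{thm:mad} follows from Theorem \ref{thm:weighted}.

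Since $k^2>0$, every subgraph $H$ of a $(k,d)$-sparse graph satisfies $e(H)<(k+1)\frac{d+k}{d+k+1}v(H)$. Theorem \ref{thm:overfull} therefore follows from Theorem \ref{thm:mad} with $m=d+k-1$.

Finally, note that $k+\frac{d}{d+k+1}=\frac{(k+1)(k+d)}{k+d+1}<k+1$. So a graph as in Theorem \ref{thm:main} has no $(k+1)$-overfull subgraph, and each of its subgraphs $H$ satisfies
\[
(k+1)(k+d)v(H)-(k+d+1)e(H)\ge(k+1)(k+d)\ge k^2.
\]
Hence Theorem \ref{thm:main} follows from Theorem \ref{thm:overfull}.
\end{proof}

\section{Exchanging edges}\label{sec:exchange}

In this section we show that no edge of $U^*$ lies inside a cell. Lemma \ref{lem:steps}(a) does not apply to an edge whose ends are in the same red component, so we need a way to absorb such an edge while keeping track of the vertex sets of the red components. The next lemma provides it. It is a standard consequence of the matroid partitioning algorithm \cite{edmonds}. We include a proof, modelled on the treatment of tree packing in \cite{diestel}.

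\begin{lemma}\label{lem:exchange}
Let $H$ be a graph without a $(k+1)$-overfull subgraph. Suppose that $H$ decomposes into spanning trees $T_1,\dots,T_k$, a forest $T_{k+1}$ on $V(H)$, and one further edge $e$. Then $H$ decomposes into $k$ spanning trees and a forest $T'$ on $V(H)$ such that the partition of $V(H)$ into components of $T'$ arises from the partition into components of $T_{k+1}$ by merging two classes.
\end{lemma}

\begin{proof}
A \textit{configuration} $(S_1,\dots,S_{k+1},g)$ is a decomposition of $H$ into forests $S_1,\dots,S_{k+1}$ and one \textit{spare} edge $g$, where for each $i$ the components of $S_i$ have the same vertex sets as those of $T_i$. If $S_i+g$ contains a cycle and $g'\ne g$ is an edge of that cycle, then we may replace $S_i$ by $S_i+g-g'$ and make $g'$ spare. This \textit{swap} gives another configuration.

Let $\mathcal S$ be the set of configurations that can be reached from $(T_1,\dots,T_{k+1},e)$ by a possibly empty sequence of swaps. If in some member of $\mathcal S$ the spare edge $g$ joins two components of $S_{k+1}$, then we are done with $T'=S_{k+1}+g$. Suppose that this never happens. Then in every member of $\mathcal S$, each of the $k+1$ graphs $S_i+g$ contains a unique cycle.

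Let $D$ be the set of edges that are spare in some member of $\mathcal S$. All the cycles just mentioned consist of edges of $D$. Let $X$ be the vertex set of the component of $(V(H),D)$ that contains $e$. Each of these cycles then either lies within $X$ or has no vertex in $X$. A swap along a cycle within $X$ does not change the vertex sets of the components of $S_i[X]$, and a swap along any other cycle does not change $S_i[X]$ at all. So for each $i$, the partition of $X$ into components of $S_i[X]$ is the same in all members of $\mathcal S$.

Now let $g\in D$ have its ends in $X$, and consider a member of $\mathcal S$ in which $g$ is spare. For each $i$, the cycle of $S_i+g$ lies within $X$. Hence the ends of $g$ are connected in $S_i[X]$, and therefore in $T_i[X]$. Since $D[X]$ is connected, each of $T_1[X],\dots,T_{k+1}[X]$ is connected. Together with $e$, they give $H[X]$ at least $(k+1)(|X|-1)+1$ edges. So $H[X]$ is $(k+1)$-overfull, a contradiction.
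\end{proof}

We have no control over which two red components are merged. This does no harm, because \ref{F2} allows us to move pebbles freely within a cell.

\begin{lemma}\label{lem:nocell}
Every edge of $U^*$ has its ends in different cells of $B^*$.
\end{lemma}

\begin{proof}
Suppose that both ends of $e\in U^*$ lie in a cell $Z$. If they lie in different red components, then Lemma \ref{lem:steps}(a) gives a partial decomposition with fewer uncoloured edges, a contradiction. So both ends lie in one red component $K$. Then $x^*(K)\ge1$, and $p^*(K)\ge1$ by Observation \ref{obs:pebbles}(b).

Remove $e$ from $U^*$ and take one pebble from $K$. Let $x$ and $p$ be the resulting fractional orientation and pebble function. The load and the number of pebbles of $K$ have both dropped by one, so
\begin{equation}\label{eq:old}
w(L)+x(L)\le1+p(L)\qquad\text{for every component $L$ of $F^*$.}
\end{equation}

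By Lemma \ref{lem:cells}(c), we can apply Lemma \ref{lem:exchange} to the graph on $Z$ formed by $B^*[Z]$, $F^*[Z]$ and $e$. Colour the resulting $k$ spanning trees blue and the resulting forest red, and leave all other edges as they are. By Lemma \ref{lem:cells}(c), the new blue set is independent and has the same cells as $B^*$. By \ref{F1}, no red edge has exactly one end in $Z$, so the red edges still form a forest. Its components have the same vertex sets as before, except that two components $K_1$ and $K_2$ inside $Z$ have been replaced by one component $K'$ on $V(K_1)\cup V(K_2)$. Here $K$ may or may not be one of $K_1$ and $K_2$. Place the pebble that we took from $K$ on a vertex of $K'$.

Condition \ref{F1} holds because $V(K')\subseteq Z$. Condition \ref{F2} holds because every union of cells contains as many blue edges and as many pebbles as it did originally. All red components other than $K'$ are $w$-feasible by \eqref{eq:old}. The component $K'$ holds $p(K_1)+p(K_2)+1$ pebbles, and adding \eqref{eq:old} for $K_1$ and $K_2$ gives
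\[
w(K')+x(K')\le1+\big(p(K_1)+p(K_2)+1\big).
\]
So $K'$ is $w$-feasible too. We have found a partial decomposition whose set of uncoloured edges is $U^*-e$, a contradiction.
\end{proof}

\section{Removing cycles}\label{sec:cycles}

Feasibility involves only the total load of a red component, so load can be shifted freely around any cycle of red and uncoloured edges. We use this to show that no such cycle is left.

\begin{lemma}\label{lem:forest}
The set $F^*\cup U^*$ is a forest.
\end{lemma}

\begin{proof}
Suppose that $F^*\cup U^*$ contains a cycle $C$. As $F^*$ is a forest, $C$ has an uncoloured edge. Walk once around $C$, and let $e_1,\dots,e_n$ be its uncoloured edges in the order in which they are met, where $e_i$ is traversed from $u_i$ to $v_i$. Then $v_i$ and $u_{i+1}$ lie in the same red component, with indices taken modulo $n$.

Choose $j$ such that $t=x^*(v_j,e_j)$ is smallest. Obtain a fractional orientation $x$ of $U^*$ from $x^*$ by setting
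\[
x(u_i,e_i)=x^*(u_i,e_i)+t\qquad\text{and}\qquad x(v_i,e_i)=x^*(v_i,e_i)-t
\]
for all $i$. The decrease at $v_i$ cancels the increase at $u_{i+1}$, so every red component keeps its load and stays $w$-feasible.

Let $K$ be the red component of $u_j$. Since $x(u_j,e_j)=1$, Observation \ref{obs:pebbles}(b) gives $p^*(K)\ge1$. By Lemma \ref{lem:nocell}, the ends of $e_j$ lie in different cells, and hence in different red components. By Lemma \ref{lem:steps}(b), colouring $e_j$ blue and removing one pebble from $K$ gives a frame. The load and the number of pebbles of $K$ both drop by one, and nothing changes for the other red components. This is a partial decomposition with fewer uncoloured edges, a contradiction.
\end{proof}

\section{Colouring the remaining edges}\label{sec:finish}

We colour the edges of $U^*$ one at a time, always working at a red component that is incident to just one uncoloured edge. If this component has no pebble, then it is light enough to be attached to its neighbour, and we account for this by handing its weight over. For this reason, the inductive statement allows weights that differ from $w$ and may be zero. Recall also that a frame need not contain every edge of $G$.

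\begin{lemma}\label{lem:leaves}
Let $(B,F,U,p)$ be a frame in which $F\cup U$ is a forest, let $x$ be a fractional orientation of $U$, and let $w'\colon V\to\mathbb R_{\ge0}$. Suppose that
\begin{enumerate}[(i)]
\item every red component incident to an edge of $U$ is $w'$-feasible, and
\item every other red component $K$ has $w'(K)\le k+1$.
\end{enumerate}
Then there is a set $A\subseteq U$ such that $B\cup A$ is independent and every component $M$ of $F\cup(U\setminus A)$ has $w'(M)\le k+1$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. If $U=\varnothing$, take $A=\varnothing$. Otherwise, contracting the red components in $F\cup U$ gives a forest with at least one edge. A leaf of this forest is a red component $K$ that is incident to exactly one uncoloured edge $e=uv$. Say $u\in V(K)$, and let $L\ne K$ be the red component of $v$.

By Observation \ref{obs:pebbles}(a), a $w'$-feasible red component has $w'$-weight at most $k+1$. So in each case below, a feasible component that loses its last uncoloured edge satisfies (ii).

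\medskip\noindent
\textbf{Case 1: $u$ and $v$ lie in the same cell.}
Colour $e$ red. By Lemma \ref{lem:steps}(a), we obtain a frame in which the merged component is $w'$-feasible. The other red components are unaffected. The set $A\subseteq U-e$ given by induction is as required.

\medskip\noindent
\textbf{Case 2: $u$ and $v$ lie in different cells and $p(K)\ge1$.}
Colour $e$ blue and remove one pebble from $K$. By Lemma \ref{lem:steps}(b), we obtain a frame. The component $K$ was $w'$-feasible and is no longer incident to an uncoloured edge, so it satisfies (ii). The load of $L$ does not increase, so $L$ stays $w'$-feasible. The other red components are unaffected. If $A'\subseteq U-e$ is the set given by induction, then $A=A'+e$ is as required.

\medskip\noindent
\textbf{Case 3: $u$ and $v$ lie in different cells and $p(K)=0$.}
Since $K$ is $w'$-feasible, we have
\[
w'(K)\le1-x(u,e)=x(v,e).
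\]
Obtain $w''$ from $w'$ by giving all vertices of $K$ weight zero and adding $w'(K)$ to the weight of $v$. Consider the frame $(B,F,U-e,p)$. The component $L$ has gained weight $w'(K)$ and lost load $x(v,e)$, so it is $w''$-feasible. The component $K$ has weight zero and is not incident to an uncoloured edge. The other red components are unaffected.

By induction, there is a set $A\subseteq U-e$ such that $B\cup A$ is independent and every component of $F'=F\cup((U-e)\setminus A)$ has $w''$-weight at most $k+1$. Note that $K$ is a component of $F'$. Let $M'$ be the component of $F'$ that contains $v$. In $F'+e=F\cup(U\setminus A)$, these two are joined into a single component of $w'$-weight
\[
w'(K)+w'(M')=w''(M')\le k+1.
\]
On all other components, $w'$ and $w''$ agree. Hence $A$ is as required.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:key}}]
By Lemma \ref{lem:forest}, the set $F^*\cup U^*$ is a forest, and hence so is each of its subsets. All components of $F^*$ are $w$-feasible, and by Observation \ref{obs:pebbles}(a) they all have weight at most $k+1$. So Lemma \ref{lem:leaves} applies to $(B^*,F^*,U^*,p^*)$ with $x=x^*$ and $w'=w$, and it gives the desired set $A$.
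\end{proof}

\begin{thebibliography}{99}

\bibitem{ckkwz}
M.~Chen, S.-J.~Kim, A.~V.~Kostochka, D.~B.~West and X.~Zhu.
Decomposition of sparse graphs into forests: The Nine Dragon Tree Conjecture for $k\le2$.
\textit{Journal of Combinatorial Theory, Series B} 122 (2017), 741--756.

\bibitem{ccks}
I.~Choi, H.~Chu, J.~H.~Kim and K.~Sieniawski.
Decomposing planar graphs of girth at least 5 into a forest and a subcubic forest.
arXiv:2612.50482.

\bibitem{diestel}
R.~Diestel.
\textit{Graph Theory}. 5th edition, Springer, 2017.

\bibitem{edmonds}
J.~Edmonds.
Minimum partition of a matroid into independent subsets.
\textit{Journal of Research of the National Bureau of Standards} 69B (1965), 67--72.

\bibitem{gm}
L.~Grout and B.~Moore.
The pseudoforest analogue for the Strong Nine Dragon Tree Conjecture is true.
\textit{Journal of Combinatorial Theory, Series B} 145 (2020), 433--449.

\bibitem{hakimi}
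S.~L.~Hakimi.
On the degrees of the vertices of a directed graph.
\textit{Journal of the Franklin Institute} 279 (1965), 290--308.

\bibitem{jy}
H.~Jiang and D.~Yang.
Decomposing a graph into forests: The Nine Dragon Tree Conjecture is true.
\textit{Combinatorica} 37 (2017), 1125--1137.

\bibitem{kkwwz}
S.-J.~Kim, A.~V.~Kostochka, D.~B.~West, H.~Wu and X.~Zhu.
Decomposition of sparse graphs into forests and a graph with bounded degree.
\textit{Journal of Graph Theory} 74 (2013), 369--391.

\bibitem{ls}
A.~Lee and I.~Streinu.
Pebble game algorithms and sparse graphs.
\textit{Discrete Mathematics} 308 (2008), 1425--1437.

\bibitem{lst}
J.~K.~Lenstra, D.~B.~Shmoys and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\textit{Mathematical Programming} 46 (1990), 259--271.

\bibitem{mm1}
S.~Mies and B.~Moore.
The Strong Nine Dragon Tree Conjecture is true for $d\le k+1$.
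\textit{Combinatorica} 43 (2023), 1215--1239.

\bibitem{mm2}
S.~Mies and B.~Moore.
The Strong Nine Dragon Tree Conjecture is true for $d\le2(k+1)$.
arXiv:2403.05178.

\bibitem{mmapprox}
S.~Mies and B.~Moore.
An approximate version of the Strong Nine Dragon Tree Conjecture.
arXiv:2406.05022.

\bibitem{morz}
M.~Montassier, P.~Ossona de Mendez, A.~Raspaud and X.~Zhu.
Decomposing a graph into forests.
\textit{Journal of Combinatorial Theory, Series B} 102 (2012), 38--52.

\bibitem{nash}
C.~St.~J.~A.~Nash-Williams.
Decomposition of finite graphs into forests.
\textit{Journal of the London Mathematical Society} 39 (1964), 12.

\bibitem{yang}
D.~Yang.
Decomposing a graph into forests and a matching.
\textit{Journal of Combinatorial Theory, Series B} 131 (2018), 40--54.

\end{thebibliography}

\end{document}
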